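\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\BE{\mathsf{E}}
\def\BP{\mathsf{P}}
\def\NS{\mathsf{NS}}
\def\Stab{\mathsf{Stab}}
\def\M{\mathsf{M}}
\def\D{\mathsf{D}}
\def\T{\mathsf{T}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title{Exactly Optimal Binary Mechanisms\\ under Privacy-Preserving Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
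A planner decides on a public good from $n$ reports, each flipped with probability $\delta$, and minimizes noise sensitivity subject to a revenue target. Pourbabaee and Echenique found threshold rules to be asymptotically optimal. We prove that, for every $n$ and $\delta$, they are exactly optimal at the revenues they raise, and that lotteries between adjacent thresholds are optimal at all other targets. Without lotteries, the optimal rules in a large economy are thresholds with a non-anonymous tie-break. This last description holds when the vote margin exceeds $(3(1-\delta)n/(2\delta^2))^{1/3}$, up to a factor $1+o(1)$, and the constant is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

Agents who report their value for a public good may not want the planner to learn it. A simple protection is to flip each report at random before the planner sees it. The cost is that the flips sometimes overturn the public decision. The probability that they do is the \emph{noise sensitivity} of the allocation rule.

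A rule that ignores the reports is never overturned, but it raises no revenue. \citet{PE} therefore ask which implementable rule has the least noise sensitivity among those that meet a revenue target. Their main theorem says that two threshold rules, placed symmetrically around simple majority, come within $o(1)$ of the optimum as the number of agents grows. It gives no rate, and it does not identify an optimal rule in any finite economy.

Our first theorem removes the error term. For any number of agents and any noise level, a supermajority rule is exactly optimal at the revenue that it raises, and it is the only solution apart from its mirror image. If the planner may draw the rule by lottery, mixing two adjacent thresholds solves the problem at every target. Our second theorem brings in social surplus. Any other rule can be replaced by a lottery over thresholds with the same revenue, the same surplus, and smaller noise sensitivity at all noise levels at once.

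Our third theorem concerns a planner who cannot use lotteries and whose target lies between the revenues of two thresholds. The natural conjecture is that she should use a threshold, and provide the good at some of the profiles that meet it exactly. We find where this conjecture is true. It holds when the required margin of votes is above an explicit multiple of $n^{1/3}$, and it fails below. The first range contains the whole regime of \citet{PE}, where the margin is of order $\sqrt n$. As consequences, we obtain the optimal value up to $o(1/n)$, and we show that giving one agent a casting vote is exactly optimal.

\paragraph{Related Literature.}
The model and the optimization problem are due to \citet{PE}. Random flips go back to \citet{W}, and they are a basic example of differential privacy \citep{DMNS}. \citet{EV} study their effect on the welfare and accuracy of given voting rules. \citet{GNR} connect revenue in public projects to Boolean functions.

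Noise sensitivity was introduced by \citet{BKS}. The proof in \citet{PE} uses the ``majority is stablest'' theorem of \citet{MOO}, which rests on the Gaussian inequality of \citet{B}. That theorem is asymptotic and requires small influences, and we do not use it. Minimizing noise sensitivity at a given \emph{mean} is a different and classical problem \citep{Wit,YT}. It reappears here as the second-order term of the optimal value.

Several of our tools are borrowed. Sorting is the compression method of \citet{K}, applied to noise by \citet{MO}. The identity in Proposition~\ref{prop:identity} is a discrete version of the calibrations that \citet{C} and \citet{Pa} construct for nonlocal perimeters. We use harmonic analysis on slices of the cube as presented by \citet{F}, and our comparison between slices and the cube is in the spirit of \citet{FKMW}. Appendix~\ref{app:deep} uses a simple instance of the principle that hypercontractivity improves on small sets \citep{PS}.

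\section{Model}

\subsection{Mechanisms and Noisy Reports}

The type profile $x$ is uniform on $\{-1,+1\}^n$. Agent $i$ has quasilinear utility and values the good at $(b+x_i)/2$, where $b\in[0,1]$. The planner observes $y$, obtained from $x$ by independent flips of probability $\delta\in(0,1/2)$. We write $\rho=1-2\delta$ and $\nu(x)=\sum_ix_i$.

A \emph{rule} is a function $f:\{-1,+1\}^n\to\{0,1\}$. It is \emph{implementable} if some transfers make it Bayes-Nash incentive compatible and interim individually rational. This is equivalent to $\BE[f(x)x_i]\ge0$ for all $i$ \citep[Proposition~2]{PE}. In particular, monotone (coordinatewise nondecreasing) rules are implementable. A \emph{lottery} draws a rule publicly, before the reports and independently of $(x,y)$. Its revenue, surplus and noise sensitivity are the averages over this draw.

\subsection{Quantifications}

Put $\M[f]=\BE[f\nu]$. Noise sensitivity, expected surplus and maximal expected revenue are
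\begin{equation}\label{eq:quant}
\NS[f]=\BP\big(f(x)\ne f(y)\big),\quad
\mathsf S[f]=\frac{bn}2\BE[f]+\frac\rho2\M[f],\quad
\mathsf R[f]=\rho\,\BE[f(\nu-c)].
\end{equation}

\begin{remark}\label{rem:c}
The revenue formula printed in \citet{PE} has $c=(1-b)/(2\rho)$. Their optimal transfers collect $\rho\,\BE[fx_i]-\frac{1-b}2\BE[f]$ from agent $i$, and summing over agents gives $c=n(1-b)/(2\rho)$ instead. We allow any $c\ge0$, possibly depending on $n$, so both versions are covered.
\end{remark}

\section{Main Results}

\subsection{Revenue and Noise Sensitivity}

The planner's program is
\begin{equation}\label{eq:program}
\cV(R)=\min\big\{\NS[f]:\ \mathsf R[f]\ge R,\ f\text{ an implementable rule}\big\}.
\end{equation}

\begin{notation}
A \emph{level} is one of $-n,-n+2,\dots,n$. Its \emph{slice} is $X_s=\{x:\nu(x)=s\}$, and $\mu_s=\BP(X_s)$. The linear threshold functions (LTFs) are $\ell_s=\one\{\nu\ge s\}$, including $\ell_{n+2}=0$. The \emph{mirror image} of $f$ is $f^*(x)=1-f(-x)$. It has the same $\NS$ and $\M$ as $f$, and $\ell_s^*=\ell_{2-s}$.
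\end{notation}

Targets $R\le0$ are met by $f=0$. Every attainable $R>0$ can be written uniquely as
\begin{equation}\label{eq:target}
R=\theta\,\mathsf R[\ell_t]+(1-\theta)\,\mathsf R[\ell_{t+2}],\qquad t>c\text{ a level},\quad\theta\in(0,1].
\end{equation}
We call $t$ the \emph{level of the target}, and define
\[
\cL(R)=\theta\,\NS[\ell_t]+(1-\theta)\,\NS[\ell_{t+2}].
\]

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\delta\in(0,1/2)$ and $c\ge0$, and let $R$ be as in \eqref{eq:target}.
\begin{enumerate}
\item[(i)] Every rule or lottery with revenue at least $R$ has noise sensitivity at least $\cL(R)$. Hence drawing $\ell_t$ with probability $\theta$, and $\ell_{t+2}$ otherwise, is an optimal lottery.
\item[(ii)] If $\theta=1$, then $\ell_t$ solves \eqref{eq:program}. It is the only solution if $c>0$. If $c=0$, the solutions are $\ell_t$ and $\ell_t^*$.
\item[(iii)] For an absolute constant $C$, we have $\cL(R)\le\cV(R)\le\cL(R)+C/(n\sqrt\delta)$.
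\end{enumerate}
\end{theorem}

Since $\NS[\ell_t]-\cL(R)\le2\mu_t\le2/\sqrt n$, part (i) also puts an explicit rate on the asymptotic optimality of LTFs, uniformly in $\delta$, $c$ and $R$.

\subsection{Revenue and Surplus}

\begin{theorem}\label{thm:dominance}
Let $f$ be an implementable rule that is not an LTF. There is a lottery over at most four LTFs, depending only on $f$, that for every $\delta$ and $b$ has the same revenue and surplus as $f$ and strictly smaller noise sensitivity.
\end{theorem}

Thus a planner who can use lotteries needs only thresholds, however she weighs the three objectives.

\subsection{Tie-Breaking}

A \emph{tie-breaking rule} has the form $\ell_{s+2}+\one_B$ with $B\subseteq X_s$. Every such rule is monotone. For $B\subseteq X_s$, let
\[
\partial(B)=\BP\big(x,y\in X_s,\ \one_B(x)\ne\one_B(y)\big).
\]
When $\theta|X_s|$ is an integer, let $\Psi_s(\theta)$ be the minimum of $\partial(B)$ over sets of that size. Extend $\Psi_s$ to $[0,1]$ by linear interpolation. The target \eqref{eq:target} is a \emph{grid target} if $\theta|X_t|$ is an integer. Consecutive grid targets differ by at most $n2^{-n}$. Finally, put
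\[
t_*=\left(\frac{3(1-\delta)}{2\delta^2}\,n\right)^{1/3}.
\]

\begin{theorem}\label{thm:ties}
Fix $\delta\in(0,1/2)$ and $\eta\in(0,1)$, and let $n\ge n_0(\delta,\eta)$.
\begin{enumerate}
\item[(i)] Let $c\ge0$, and let the target $R$ have level $t\ge(1+\eta)t_*$. Then
\[
0\le\cV(R)-\cL(R)-\Psi_t(\theta)\le2^{1-n}.
\]
At grid targets the first inequality is an equality. The solutions are then exactly the rules $\ell_{t+2}+\one_B$, where $B\subseteq X_t$ minimizes $\partial$ among sets of size $\theta|X_t|$, together with their mirror images if $c=0$.
\item[(ii)] Let $c=0$. For every level $t$ with $1/\delta\le t\le(1-\eta)t_*$, there is a grid target of level $t$ at which no tie-breaking rule is optimal.
\end{enumerate}
\end{theorem}

For $c=0$, part (i) covers all but the top $O(n^{-1/3})$ fraction of the revenue range. For $c=n(1-b)/(2\rho)$ with $b<1$ fixed, it covers the entire range once $n$ is large.

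Let $\psi(\theta)$ be the infimum of $\liminf_k\NS[g_k]$ over sequences of $\{0,1\}$-valued functions $g_k$, on cubes of any dimension, with $\BE[g_k]\to\theta$. The Poincar\'e inequality gives $\psi(\theta)\ge4\delta\theta(1-\theta)$, and dictators show that $\psi(1/2)=\delta$.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:ties}(i):
\begin{enumerate}
\item[(i)] If $t<n$, the rules $\one\{\nu+x_1>t\}$ and $\one\{\nu-x_1>t\}$ solve \eqref{eq:program} at their own revenues. The first gives agent 1 a casting vote, and the second ignores her.
\item[(ii)] If $n\to\infty$ and $t/\sqrt n\to z\in[0,\infty)$, then, uniformly in $\theta$,
\[
\cV(R)=\cL(R)+\frac{e^{-z^2/(2-2\delta)}}{\pi\sqrt{\delta(1-\delta)}}\cdot\frac{\psi(\theta)+o(1)}n .
\]
\end{enumerate}
\end{corollary}

In particular, the order $1/n$ in Theorem~\ref{thm:main}(iii) cannot be improved.

\begin{remark}
The proof in \citet{PE} restricts attention to anonymous rules, on the ground that the program is symmetric. Theorem~\ref{thm:ties}(i) shows that, at its grid targets with $\theta<1$, \emph{no} solution is anonymous. Their asymptotic conclusion is nevertheless correct, by Theorem~\ref{thm:main}.
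\end{remark}

\section{Noise in the Allocation Rule}

Let $\T g(x)=\BE[g(y)\mid x]$. This operator is self-adjoint and positive semidefinite, since its eigenvalues are powers of $\rho$. For a rule $f$ we have $\NS[f]=2\BE[f]-2\langle f,\T f\rangle$.

\subsection{Sorting}

Let $\sigma$ be either the sign change of coordinate $i$, with $H=\{x_i=1\}$, or the transposition of coordinates $i<j$, with $H=\{x_i>x_j\}$. To \emph{sort} $f$ is to rearrange its values on each pair $\{x,\sigma x\}$, $x\in H$, so that the larger one is at $x$.

\begin{lemma}[Sorting]\label{lem:sort}
Sorting does not increase $\NS$. If $f$ is not monotone, there is a monotone rule $f'$ with $\NS[f']\le\NS[f]$ and $\M[f']>\M[f]$.
\end{lemma}

\begin{proof}
The joint law $P(x,y)$ is $\sigma$-invariant and decreases with Hamming distance. So $P(x,y)\ge P(x,\sigma y)$ for $x,y\in H$. Two pairs carrying the values $(u,u')$ and $(v,v')$ contribute
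\[
P(x,\sigma y)(u+u')(v+v')+\big(P(x,y)-P(x,\sigma y)\big)(uv+u'v')
\]
to $\langle f,\T f\rangle$, and sorting does not decrease this. The mean of $f$, and the total contribution of terms involving fixed points of $\sigma$, do not change. For the second claim, sort along sign changes as long as this alters the rule. Each step strictly increases $\M$, so the process ends at a monotone rule.
\end{proof}

\subsection{The Cost of Revenue}

Define the odd function
\[
h(s)=2\,\BE\big[\sgn(\nu(x)-\nu(y))\mid x\in X_s\big].
\]
Extend it linearly between levels, and write $h'$ for the right derivative. For positive levels put $w_s=s\mu_s$ and $\lambda_s=h(s)/s$. As we shall see, moving from $\ell_{s+2}$ to $\ell_s$ adds $w_s$ to $\M$ and $\lambda_sw_s$ to $\NS$.

\begin{lemma}[Concavity]\label{lem:concave}
The function $h$ is increasing and concave on $[0,n]$. The numbers $\lambda_s$ are positive and strictly decreasing in $s$.
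\end{lemma}

\begin{proof}
Compare two profiles of levels $s$ and $s+2$ that differ in one coordinate. The other $n-1$ coordinates contain $a$ pluses and $a'$ minuses, where $a-a'=s+1$. Among these coordinates, let $Z$ be the number of flipped pluses less the number of flipped minuses. Then $h(s+2)-h(s)=2\delta\,\BE[\sgn(Z+1)-\sgn(Z-1)]$, so
\begin{equation}\label{eq:slope}
\begin{split}
h'(s)&=\delta\big(2\BP(Z=0)+\BP(|Z|=1)\big)\\
&=\sum_{0\le i\le(n-1)/2}\binom ai\binom{a'}i\delta^{2i+1}(1-\delta)^{n-1-2i}
\left(2+\frac{n-1-2i}{i+1}\cdot\frac{\delta}{1-\delta}\right).
\end{split}
\end{equation}
If $a\ge a'\ge1$, replacing $(a,a')$ by $(a+1,a'-1)$ increases none of the products $\binom ai\binom{a'}i$, and strictly decreases the one with $i=1$. So the successive slopes of $h$ on $[0,n]$ are positive and strictly decreasing. As $h(0)=0$, the claims follow.
\end{proof}

For a positive level $t$, define the \emph{deficit}
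\[
\D_t[f]=\NS[f]-\NS[\ell_t]-\lambda_t\big(\M[f]-\M[\ell_t]\big).
\]
Given a monotone rule $f$, let $B_s=\{x\in X_s:f(x)=1\}$ and $p_s=|B_s|/|X_s|$. Averaging over a uniformly random maximal chain of the cube shows that $p_s$ is nondecreasing in $s$. Hence, for $s>0$, the numbers $d_s=p_s-p_{-s}$ lie in $[0,1]$ and are nondecreasing. Put $\ve_s=d_s$ for $0<s<t$, and $\ve_s=1-d_s$ for $s>t$.

\begin{proposition}[Deficit]\label{prop:identity}
For every monotone rule $f$,
\begin{equation}\label{eq:identity}
\D_t[f]=\sum_{s>0,\,s\ne t}|\lambda_s-\lambda_t|\,w_s\ve_s+\sum_s\partial(B_s)+4\,\BP\big(\nu(x)<\nu(y),\,f(x)>f(y)\big).
\end{equation}
For every rule $f$ we have $\D_t[f]\ge0$, with equality exactly for $\ell_t$, $\ell_{t+2}$ and their mirror images.
\end{proposition}

\begin{proof}
Since $(x,y)$ and $(y,x)$ have the same law,
\[
\BE\big[(f(x)-f(y))\sgn(\nu(x)-\nu(y))\big]=\BE[f\,h(\nu)]=\sum_{s>0}\lambda_sw_sd_s .
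\]
Subtract the integrand on the left from $|f(x)-f(y)|$. If $\nu(x)=\nu(y)$, the difference is $|f(x)-f(y)|$. Otherwise it is $2$ when $f$ and $\nu$ order the two profiles oppositely, and $0$ when they do not. So $\NS[f]$ equals $\sum_{s>0}\lambda_sw_sd_s$ plus the last two terms of \eqref{eq:identity}. Those terms vanish for LTFs. Together with $\M[f]=\sum_{s>0}w_sd_s$ and Lemma~\ref{lem:concave}, this gives \eqref{eq:identity}.

All terms in \eqref{eq:identity} are nonnegative. If they vanish, then $f$ is constant on each slice, so it is an LTF. The LTFs with all $\ve_s=0$ are exactly those listed. If $f$ is not monotone, Lemma~\ref{lem:sort} gives $\D_t[f]>\D_t[f']\ge0$.
\end{proof}

In particular, if $B\subseteq X_t$ has size $\theta|X_t|$, then
\begin{equation}\label{eq:tie}
\NS[\ell_{t+2}+\one_B]=\NS[\ell_{t+2}]+\theta\mu_th(t)+\partial(B).
\end{equation}

\subsection{Noise within a Slice}

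Put $q(s)=\BP(y\in X_s\mid x\in X_s)$ and $\omega_s=\mu_sq(s)$. As $\Psi_s(0)=\Psi_s(1)=0$, we may extend $\Psi_s$ to the real line with period one. Note that $\Psi_{-s}=\Psi_s$.

\begin{lemma}[Subadditivity]\label{lem:profile}
The function $\Psi_s$ is even, $2\omega_s$-Lipschitz and subadditive. If $g:X_s\to[0,1]$ has average $\theta$, then
\begin{equation}\label{eq:round}
\Psi_s(\theta)\le2\omega_s\,\BE\big[g(x)(1-g(y))\mid x,y\in X_s\big].
\end{equation}
In particular $\Psi_s\le\omega_s/2$.
\end{lemma}

\begin{proof}
Complementation in $X_s$ preserves $\partial$, and adding one profile changes $\partial$ by at most $2\omega_s/|X_s|$. This proves the first two claims.

Given $A,B\subseteq X_s$, consider the pairs $(A',B')$ with $|A'|+|B'|=|A|+|B|$ and $\partial(A')+\partial(B')\le\partial(A)+\partial(B)$. Take one with $|A'|$ maximal. If $A'\ne X_s$ and $B'\ne\emptyset$, permute the coordinates of $B'$ so that $B'\not\subseteq A'$. The cut function $\partial$ is submodular, so $(A'\cup B',A'\cap B')$ contradicts maximality. Hence one of $A',B'$ has size congruent to $|A|+|B|$ modulo $|X_s|$. This proves subadditivity on multiples of $1/|X_s|$. It extends to all reals, because $\Psi_s(u)+\Psi_s(v)-\Psi_s(u+v)$ is affine on the triangles obtained by cutting each grid square along its antidiagonal.

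The right side of \eqref{eq:round} is concave in $g$, since $\T$ is positive semidefinite, and it equals $\partial(B)$ at $g=\one_B$. Also, $g$ is a convex combination of indicators of sets of size $\lfloor\theta|X_s|\rfloor$ or $\lceil\theta|X_s|\rceil$. This proves \eqref{eq:round}. A constant $g$ gives the last claim.
\end{proof}

The next three lemmas are needed only for Theorem~\ref{thm:ties} and its corollary, and are proved in the appendix. In them $\delta$ is fixed and $n\to\infty$. Implied constants may depend on $\delta$ and on the constants in the hypotheses. Put
\[
\bar q=\big(2\pi n\delta(1-\delta)\big)^{-1/2},\qquad\kappa=\frac\delta{1-\delta},\qquad\gamma_s=\lambda_s-\lambda_{s+2}.
\]

\begin{lemma}[Local estimates]\label{lem:local}
For positive levels $s$:
\begin{enumerate}
\item[(i)] $q(s)=\bar q\,e^{-\kappa s^2/(2n)}+O(1/n)$, and $q(s)\lesssim\sqrt n/s^2$ if $s\ge\sqrt n$;
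\item[(ii)] $h(s)>2q(s)$ if $s\ge1/\delta$ and $n$ is large;
\item[(iii)] $\gamma_s\gtrsim\min\{sn^{-3/2},s^{-2}\}$ if $t_*/2\le s\le n-2$;
\item[(iv)] $s(s+2)\gamma_s=4\bar q\,\big((s/t_*)^3+o(1)\big)$ if $s=O(t_*)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Slices]\label{lem:slices}
\leavevmode
\begin{enumerate}
\item[(i)] For $0<s<n$, each of the two sets $\{x\in X_s:x_1=\pm1\}$ minimizes $\partial$ for its size.
\item[(ii)] Let $0<s,t=O(\sqrt n)$, and let $\ve\in[0,1]$ be a multiple of $1/|X_s|$. Then
\[
\Psi_t(\ve)/\omega_t\le\Psi_s(\ve)/\omega_s+O(n^{-1/2})\,\ve .
\]
\item[(iii)] For such $s$ and $\ve$, there is $g:\{-1,+1\}^n\to[0,1]$ with mean $\ve$ and
\[
\Psi_s(\ve)/\omega_s\ge2\ve-2\langle g,\T g\rangle-o(1)\,\ve .
\]
Consequently $\Psi_s(\ve)\ge(2-o(1))\,\omega_s\ve$ if $\ve\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Deep profiles]\label{lem:deep}
For large $n$ and $0<t\le\sqrt n$, there is a set $B\subsetneq X_t$ that minimizes $\partial$ for its size and has two properties:
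\begin{enumerate}
\item[(i)] at least $n$ profiles $x\in B$ satisfy $\BP(y\in B\mid x)\le n^{-2}$;
\item[(ii)] at least $n$ profiles $x\in X_{t+2}$ satisfy $\BP(y\in X_t\setminus B\mid x)\le n^{-2}$.
\end{enumerate}
\end{lemma}

\section{Proof of the Main Results}

For a fixed positive level $t$ and real $u$, write
\[
G(u)=\NS[\ell_{t+2}]+u\,\mu_th(t)+\Psi_t(u).
\]
Thus $G(\theta)=\cL(R)+\Psi_t(\theta)$. By \eqref{eq:tie}, a tie-breaking rule attains this value at every grid target.

\subsection{Proof of Theorem~\ref{thm:main}}

We first eliminate $c$, then apply the deficit inequality, and finally round to the grid.

\subsubsection*{Step (i)}
Let $g=\theta\ell_t+(1-\theta)\ell_{t+2}$. Every $[0,1]$-valued function $\bar f$ satisfies
\begin{equation}\label{eq:NP}
\BE[(\bar f-g)(\nu-t)]\le0,
\end{equation}
with equality only if $\ell_{t+2}\le\bar f\le\ell_t$. Let $\bar f$ be the provision probability under a rule or lottery with revenue at least $R$. Then $\BE[(\bar f-g)(\nu-c)]\ge0$. Subtracting \eqref{eq:NP} and using $t>c$ gives $\BE[\bar f-g]\ge0$. Therefore
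\begin{equation}\label{eq:M}
\M[\bar f]-\M[g]\ge c\,\BE[\bar f-g]\ge0 .
\end{equation}
If $c>0$ and $\M[\bar f]=\M[g]$, then the means agree as well. In that case \eqref{eq:NP} is an equality, and $\ell_{t+2}\le\bar f\le\ell_t$.

\subsubsection*{Step (ii)}
Average $\D_t\ge0$ over the lottery. Since $\D_t[\ell_t]=\D_t[\ell_{t+2}]=0$, its noise sensitivity is at least
\[
\cL(R)+\lambda_t\big(\M[\bar f]-\M[g]\big)\ge\cL(R).
\]
This proves (i). If $\theta=1$, a solution $f$ must have $\D_t[f]=0$ and $\M[f]=\M[\ell_t]$. By Proposition~\ref{prop:identity}, it is $\ell_t$ or $\ell_t^*$. Both are feasible when $c=0$. When $c>0$, Step (i) forces $f\le\ell_t$, and so $f=\ell_t$. This proves (ii).

\subsubsection*{Step (iii)}
Since $h(t)\le2(1-q(t))$, the slopes of $G$ are at most $\mu_th(t)+2\omega_t\le2\mu_t$. Rounding $\theta$ up to a multiple of $1/|X_t|$ therefore gives
\begin{equation}\label{eq:upper}
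\cV(R)\le G(\theta)+2^{1-n}\le\cL(R)+\omega_t/2+2^{1-n}.
\end{equation}
We have $\mu_t\le n^{-1/2}$. By the local limit theorem \eqref{eq:LLT}, $q(t)$ is at most an absolute constant times $(n\delta)^{-1/2}$. This proves (iii).\qed

\subsection{Proof of Theorem~\ref{thm:dominance}}

By \eqref{eq:quant}, revenue and surplus depend only on $\BE[f]$ and $\M[f]$. Implementability gives $\M[f]\ge0$. If $\M[f]=0$, use the lottery over the two constant rules with mean $\BE[f]$.

Otherwise choose $t>0$ and $\theta\in(0,1]$ so that $g=\theta\ell_t+(1-\theta)\ell_{t+2}$ has $\M[g]=\M[f]$. Applying \eqref{eq:NP} to $f$ and to $f^*$ gives $\BE[g]\le\BE[f]\le\BE[g^*]$. Some mixture of $g$ and $g^*$ thus matches both $\BE[f]$ and $\M[f]$. It is a lottery over $\ell_t,\ell_{t+2},\ell_t^*,\ell_{t+2}^*$ whose weights do not involve $\delta$ or $b$. By Proposition~\ref{prop:identity}, its noise sensitivity is $\NS[f]-\D_t[f]<\NS[f]$.\qed

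\subsection{Proof of Theorem~\ref{thm:ties}}

Step (i) shows that, above $t_*$, the cheapest place to adjust revenue is the slice $X_t$. Step (ii) deduces the first part of the theorem. Step (iii) constructs a profitable exchange below $t_*$. By Lemmas~\ref{lem:profile} and~\ref{lem:local}(ii), $G$ is strictly increasing in both parts.

\subsubsection*{Step (i)}
Let $t\ge(1+\eta)t_*$, and let $f$ be monotone with $\D_t[f]\le\omega_t$. We claim that, for large $n$, every positive level $s\ne t$ with $\ve_s>0$ satisfies
\begin{equation}\label{eq:compare}
\Psi_t(w_s\ve_s/w_t)<\Psi_s(\ve_s)+|\lambda_s-\lambda_t|\,w_s\ve_s .
\end{equation}
We will repeatedly use the Lipschitz bound
\begin{equation}\label{eq:lip}
\Psi_t(w_s\ve_s/w_t)\le\frac{2q(t)}t\,w_s\ve_s .
\end{equation}
Suppose that \eqref{eq:compare} fails along a sequence with $n\to\infty$. We pass to subsequences freely.

If $t/\sqrt n\to\infty$, Lemma~\ref{lem:local} gives $|\lambda_s-\lambda_t|\gtrsim t^{-2}$ and $q(t)/t=o(t^{-2})$. Then \eqref{eq:lip} implies \eqref{eq:compare}.

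We may thus assume that $t=O(\sqrt n)$ and $t/t_*\to k\in(1,\infty]$. Fix $\xi\in(0,1/2)$ with $(1-\xi)^2k^3>1$. Let $\Theta$ be the minimum of $t^2\gamma_u/(4q(t))$ over levels $u\in[(1-\xi)t,2t]$. By Lemma~\ref{lem:local}, $\Theta\to\infty$ if $k=\infty$, and $\Theta\ge(1-\xi)k^3-o(1)$ if $k<\infty$. There are three cases.

\emph{Case 1: $s\ge2t$.} Summing at least $t/2$ of the gaps $\gamma_u$ gives $\lambda_t-\lambda_s\ge2\Theta q(t)/t>2q(t)/t$. Again \eqref{eq:lip} implies \eqref{eq:compare}.

\emph{Case 2: $(1-\xi)t<s<2t$.} Summing $|s-t|/2$ gaps gives
\begin{equation}\label{eq:linear}
|\lambda_s-\lambda_t|\,w_s\ge2\omega_t\,\frac{|s-t|}t\cdot\Theta\,\frac{w_s}{w_t}.
\end{equation}
The formula $\mu_{u+2}/\mu_u=(n-u)/(n+u+2)$ and Lemma~\ref{lem:local}(i) show that $\mu_s/\mu_t$ and $\omega_s/\omega_t$ are $1+O(|s-t|/\sqrt n)$, and are bounded away from zero. By Lemmas~\ref{lem:profile} and~\ref{lem:slices}(ii),
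\begin{align*}
\Psi_t(w_s\ve_s/w_t)-\Psi_s(\ve_s)
&\le\Big(2\omega_t\Big|\frac{w_s}{w_t}-1\Big|+2|\omega_t-\omega_s|+O(n^{-1/2})\,\omega_t\Big)\ve_s\\
&\le2\omega_t\,\frac{|s-t|}t\,\big(1+O(t/\sqrt n)\big)\,\ve_s .
\end{align*}
It remains to check that $\Theta w_s/w_t$ exceeds the factor $1+O(t/\sqrt n)$. If $k=\infty$, the former diverges and the latter is bounded. If $k<\infty$, the former is at least $(1-\xi)^2k^3-o(1)$ and the latter tends to one.

\emph{Case 3: $s\le(1-\xi)t$.} There are $\gtrsim t$ levels $u$ strictly between $(1-\xi)t$ and $(1-\xi/2)t$. Each has $\ve_u\ge\ve_s$, so by \eqref{eq:linear} each contributes $\gtrsim\omega_t\ve_s$ to \eqref{eq:identity}. As $\D_t[f]\le\omega_t$, we get $\ve_s=O(1/t)$. Lemma~\ref{lem:slices}(iii) now gives
\[
\Psi_s(\ve_s)\ge(2-o(1))\,\frac{q(s)}s\,w_s\ve_s>\frac{2q(t)}t\,w_s\ve_s ,
\]
because $q(s)\ge(1-o(1))q(t)$ and $s\le(1-\xi)t$. With \eqref{eq:lip}, this yields \eqref{eq:compare}. Every case gives a contradiction, so the claim holds.

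\subsubsection*{Step (ii)}
For any rule $f$, define $\theta_f$ by $\M[f]=\M[\ell_{t+2}]+\theta_fw_t$. Then
\[
\NS[f]-G(\theta_f)=\D_t[f]-\Psi_t(\theta_f).
\]
We show that this is nonnegative for monotone $f$. If $\D_t[f]>\omega_t$, it is positive by Lemma~\ref{lem:profile}. Otherwise, note that
\[
\theta_f=d_t+\sum_{0<s<t}\frac{w_s\ve_s}{w_t}-\sum_{s>t}\frac{w_s\ve_s}{w_t}.
\]
Evenness and subadditivity give $\partial(B_s)+\partial(B_{-s})\ge\Psi_s(d_s)$ for $s>0$. Also $\Psi_s(d_s)=\Psi_s(\ve_s)$ for $s\ne t$. So \eqref{eq:identity}, \eqref{eq:compare} and subadditivity yield
\begin{equation}\label{eq:chain}
\D_t[f]\ge\Psi_t(d_t)+\sum_{s>0,\,s\ne t}\Psi_t(w_s\ve_s/w_t)\ge\Psi_t(\theta_f).
\end{equation}
Thus $\NS[f]\ge G(\theta_f)$ for monotone rules. By Lemma~\ref{lem:sort}, the inequality holds strictly for all other rules. A feasible rule has $\theta_f\ge\theta$ by \eqref{eq:M}, so $\cV(R)\ge G(\theta)$. Together with \eqref{eq:upper} and \eqref{eq:tie}, this proves the statements about the value. It also shows that the listed rules are solutions.

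Conversely, let $f$ be a solution at a grid target. Then $f$ is monotone, $\theta_f=\theta$, and equality holds in \eqref{eq:chain}. Since \eqref{eq:compare} is strict, all $\ve_s$ vanish. So $f=1$ above level $t$, $f=0$ below level $-t$, and $p_s$ is constant for $|s|<t$. The slices $X_{\pm t}$ already account for the whole deficit, so $\partial(B_s)=0$ for $|s|<t$, and the constant is $0$ or $1$. By monotonicity, $f$ or $f^*$ lies between $\ell_{t+2}$ and $\ell_t$. If $c>0$, then $f$ itself does, by the observation after \eqref{eq:M}. Finally, \eqref{eq:tie} shows that the tie-breaking set minimizes $\partial$. This proves part (i).

\subsubsection*{Step (iii)}
Now let $c=0$ and $1/\delta\le t\le(1-\eta)t_*$. Take $B$ from Lemma~\ref{lem:deep}, and put $f=\ell_t-\one_B$ and $R=\mathsf R[f]$. This is a grid target with $\theta=1-|B|/|X_t|$, and $\NS[f]=G(\theta)$.

No feasible tie-breaking rule does better than $f$. If its revenue is at least $\mathsf R[\ell_t]$, its noise sensitivity is at least $G(1)$ by Theorem~\ref{thm:main}. Otherwise it breaks ties at level $t$ or $-t$, and its noise sensitivity is at least $G(\theta')$ for some $\theta'\ge\theta$, by \eqref{eq:tie}.

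It remains to improve on $f$. Let $v$ equal $+1$ at $t+2$ profiles from Lemma~\ref{lem:deep}(i), equal $-1$ at $t$ profiles from Lemma~\ref{lem:deep}(ii), and vanish elsewhere. Then $f+v$ is a rule and $\M[f+v]=\M[f]$. Since $\T$ is positive semidefinite,
\[
\NS[f+v]-\NS[f]\le\langle v,\,2-4\T f\rangle .
\]
On $X_s$ we have $2-4\T\ell_s=h(s)-2q(s)$. At the added profiles $\T f$ is within $n^{-2}$ of $\T\ell_t$, and at the removed profiles it is within $n^{-2}$ of $\T\ell_{t+2}$. Hence, by Lemma~\ref{lem:local}(i) and (iv),
\begin{align*}
2^n\big(\NS[f+v]-\NS[f]\big)
&\le(t+2)\big(h(t)-2q(t)\big)-t\big(h(t+2)-2q(t+2)\big)+O(t/n^2)\\
&=t(t+2)\gamma_t-4q(t)+O(t/n)\\
&=4\bar q\,\big((t/t_*)^3-1+o(1)\big)<0 .
\end{align*}
Sorting $f+v$, if necessary, makes it implementable without lowering revenue or raising noise sensitivity. This proves part (ii).\qed

\subsection{Proof of Corollary~\ref{cor}}

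The rules in (i) break ties at level $t$ with the sets $\{x_1=1\}$ and $\{x_1=-1\}$. So (i) follows from Theorem~\ref{thm:ties}(i) and Lemma~\ref{lem:slices}(i).

For (ii), Stirling's formula and Lemma~\ref{lem:local}(i) show that $n\omega_t$ converges to the stated coefficient. It remains to show that $\Psi_t/\omega_t\to\psi$ on $[0,1]$. Pointwise convergence suffices, as the functions $\Psi_t/\omega_t$ are $2$-Lipschitz.

Fix a $\{0,1\}$-valued function $g$ of the first $m$ coordinates. By \eqref{eq:LLT}, conditioning on $x\in X_t$, or on $x,y\in X_t$, changes the law of $(x_i,y_i)_{i\le m}$ by $o(1)$. Breaking ties with $g$ gives $\limsup\Psi_t(\theta)/\omega_t\le\NS[g]+2|\BE[g]-\theta|$. So the upper limit is at most $\psi(\theta)$.

For the lower limit, take multiples $\ve$ of $1/|X_t|$ tending to $\theta$, and take $g$ from Lemma~\ref{lem:slices}(iii). Round $g$ on the whole cube, as in the proof of \eqref{eq:round}. This produces a rule with mean within $2^{-n}$ of $\ve$ and noise sensitivity at most $2\ve-2\langle g,\T g\rangle\le\Psi_t(\theta)/\omega_t+o(1)$. So the lower limit is at least $\psi(\theta)$.\qed

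\section{Imperfect Knowledge of Preferences}

\citet{PE} also consider agents who observe only the noisy version $y_i$ of their own type. Implementability is unchanged, and revenue again has the form \eqref{eq:quant}, with $1-b$ replaced by $1-b-2\delta$ in Remark~\ref{rem:c}. The only new feature is that $c$ may be negative. In that case
\[
\BE[f(\nu-c)]=\BE[f^*(\nu-|c|)]+|c| .
\]
Taking mirror images preserves noise sensitivity and implementability. So a target $R\le\rho|c|$ is met at no cost by always providing the good. For a larger target, the solutions are the mirror images of the solutions with parameter $|c|$ and target $R-\rho|c|$. Theorem~\ref{thm:main}, Theorem~\ref{thm:ties}(i) and Corollary~\ref{cor} carry over, with thresholds below simple majority. Theorem~\ref{thm:dominance} holds as stated.

\section{Conclusion}

The optimality of threshold rules does not depend on the economy being large. With lotteries, they trace out the exact frontier between revenue, surplus and noise sensitivity for every $n$ and $\delta$. Without lotteries, the only further decision above the critical margin $t_*$ is how to break ties.

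Two questions remain for deterministic rules at targets with $\theta<1$. Above $t_*$ we have reduced the problem exactly to an isoperimetric problem on one slice, but we solve that problem explicitly only in the cases of Corollary~\ref{cor}(i). Near and below $t_*$ we know the optimal value to within $O(1/n)$, but we have not identified the optimal rules.

\appendix
\section{Proofs}

We use three standard results.

\emph{Local limit theorem} \citep[due to Platonov; see][]{Pi}. If $Z$ is an integer shift of a sum of independent Bernoulli variables, with variance $\sigma^2>0$, then for all integers $k$,
\begin{equation}\label{eq:LLT}
\Big|\BP(Z=k)-\frac1{\sigma\sqrt{2\pi}}\,e^{-(k-\BE Z)^2/(2\sigma^2)}\Big|\le\frac C{\sigma^2},
\end{equation}
where $C$ is absolute. Given $x\in X_s$, this applies to $Z=(\nu(x)-\nu(y))/2$, which has mean $\delta s$ and variance $n\delta(1-\delta)$.

\emph{Hypercontractivity} \citep[Chapters 9 and 10]{O}. With $p=1+\rho$, every function $g$ on the cube satisfies $\langle g,\T g\rangle=\|\T^{1/2}g\|_2^2\le\|g\|_p^2$. Moreover, since $p\le2$, bounds on operator norms from $L^p$ to $L^2$ multiply under tensor products.

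\emph{Decomposition of a slice} \citep[see][]{F}. For $s\ge0$, the space $L^2(X_s)$ is the orthogonal sum of spaces $V_j$, $0\le j\le(n-s)/2$. The space $V_j$ is spanned by the coordinate permutations of $\chi_j=\prod_{i\le j}(x_{2i-1}-x_{2i})$. An operator that commutes with permutations acts on each $V_j$ as a scalar.

\subsection{Proof of Lemma~\ref{lem:local}}

The first part of (i) is \eqref{eq:LLT}. For the second, split $x\in X_s$ into two blocks, each with at least $n/3$ coordinates and sum at least $s/3$. Write $Z=Z_1+Z_2$ accordingly. If $Z=0$, then $Z_1\le0$ or $Z_2\le0$. Each of these events has probability $O(n/s^2)$ by Chebyshev's inequality. The other, independent, summand takes any prescribed value with probability $O(n^{-1/2})$.

Next, \eqref{eq:slope} and \eqref{eq:LLT} give, uniformly for $0\le u<n$,
\begin{equation}\label{eq:hprime}
h'(u)=4\delta\bar q\,e^{-\kappa u^2/(2n)}+O(1/n).
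\end{equation}
So $h(s)\ge h(1/\delta)=(4+o(1))\bar q$ for $s\ge1/\delta$, while $q(s)\le(1+o(1))\bar q$. This proves (ii). By the definition of $\gamma_s$,
\[
s(s+2)\gamma_s=2\int_0^s\big(h'(u)-h'(s)\big)\,du .
\]
Put $v=\min\{s,\sqrt n\}$. By concavity, the right side is at least $v\,(h'(v/2)-h'(v))$. For $s\ge t_*/2$ this is $\gtrsim v^3n^{-3/2}$ by \eqref{eq:hprime}, which proves (iii). For $s=O(t_*)$, expanding the exponential shows that the right side equals $8\delta\kappa\bar qs^3/(3n)+O(s/n)$. Since $t_*^3=3n/(2\delta\kappa)$, this proves (iv).\qed

\subsection{Proof of Lemma~\ref{lem:slices}}

Let $K_sg(x)=\BE[g(y)\mid x,\ y\in X_s]$, a positive semidefinite operator on $L^2(X_s)$. Write $q_m(s)$ for the value of $q(s)$ with $m$ agents. Where $\chi_j\ne0$, the first $2j$ coordinates sum to zero. Independence of the coordinates therefore gives $K_s\chi_j=\beta_j(s)\chi_j$, with
\[
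\beta_j(s)=\rho^j\,q_{n-2j}(s)/q_n(s).
\]
Let $B\subseteq X_s$ have density $\ve$, and let $W_j$ be the squared norm of the projection of $\one_B$ on $V_j$. Then $W_0=\ve^2$, $\sum_jW_j=\ve$, and
\begin{equation}\label{eq:spectral}
\partial(B)/\omega_s=2\ve-2\sum_j\beta_j(s)W_j .
\end{equation}

\noindent\textbf{Part (i).} Two opposite coordinates keep their sum with probability $(1-\delta)^2+\delta^2\ge\rho$. So $q_m(s)\ge\rho\,q_{m-2}(s)$ for $m\ge s+2$, and $\beta_j(s)$ is nonincreasing in $j$. By \eqref{eq:spectral}, any set with $\one_B\in V_0\oplus V_1$ is a minimizer. The two given sets have this property.

\medskip\noindent\textbf{Part (ii).} For $j\le n/4$, Lemma~\ref{lem:local}(i) gives $q_{n-2j}(s)/q_n(s)=1+O(j/n+n^{-1/2})$. For $j>n/4$ we have $\beta_j(s)=O(\rho^j\sqrt n)$. Hence, uniformly in $j$,
\begin{equation}\label{eq:beta}
\beta_j(s)=\rho^j+O(n^{-1/2}),
\end{equation}
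and likewise for $t$.

Given any profile $z$, obtain $\Pi z\in X_s$ by flipping a uniformly random set of $|\nu(z)-s|/2$ coordinates of the appropriate sign. For $g$ on $X_s$ put $Ug(z)=\BE[g(\Pi z)]$. If $z$ is uniform on a slice or on the cube, then $\Pi z$ is uniform on $X_s$, so $U$ preserves means.

Regard $U$ as a map into $L^2(X_t)$. Its adjoint is the same construction with $s$ and $t$ exchanged. If $z_{2i-1}=z_{2i}$ for some $i\le j$, then $U\chi_j(z)=0$ by symmetry. Otherwise $\chi_j(\Pi z)$ equals $\chi_j(z)$ when none of the first $2j$ coordinates is flipped, and equals zero when one is. So, for $j\le n/4$, both $U$ and $U^*$ multiply $\chi_j$ by a probability that is at least $1-O(j/\sqrt n)$. The eigenvalue of $U^*K_tU$ on $V_j$ is therefore at least $\beta_j(s)-O(n^{-1/2})$, by \eqref{eq:beta} and the boundedness of $j\rho^j$. This also holds for $j>n/4$, since the eigenvalue is nonnegative. Now take $B$ with $\partial(B)=\Psi_s(\ve)$, apply \eqref{eq:round} on $X_t$ to $U\one_B$, and compare with \eqref{eq:spectral}.

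\medskip\noindent\textbf{Part (iii).} Regard $U$ as a map into functions on the cube, and put $g=U\one_B$. For uniform $z$, the map $\Pi$ alters any given coordinate with probability $O(n^{-1/2})$. Testing on $\chi_j$ shows that, for fixed $j$, the eigenvalue of $U^*\T U$ on $V_j$ tends to $\rho^j$. All its eigenvalues are nonnegative. By \eqref{eq:beta}, they are thus at least $\beta_j(s)-o(1)$ uniformly in $j$, and \eqref{eq:spectral} gives the displayed inequality. The last assertion follows because $\langle g,\T g\rangle\le\ve^{2/p}$ by hypercontractivity, and $2/p>1$.\qed

\subsection{Proof of Lemma~\ref{lem:deep}}\label{app:deep}

Write $\Stab(A)=\BP(x,y\in A)$. For $B\subseteq X_t$ we have $\partial(B)=2q(t)\BP(B)-2\,\Stab(B)$. So minimizing $\partial$ at a given size means maximizing $\Stab$. Put $a=\rho^2/8$.

\subsubsection*{Step (i): an improved hypercontractive bound}
We claim that there is $\Lambda<1$, depending only on $\delta$, with the following property. If $I$ is a set of coordinates and $\sum_{i\in I}x_i\ge a|I|$ for all $x\in A$, then
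\begin{equation}\label{eq:improved}
\Stab(A)^{1/2}\le\Lambda^{|I|}\,\BP(A)^{1/p}.
\end{equation}
By symmetry, the same then holds if $\sum_{i\in I}x_i\le-a|I|$ on $A$.

For $g\ge0$ on one bit with $\|g\|_p=1$, let $F(u,g)=\|\T^{1/2}(e^{u(x_1-a)}g)\|_2$. We have $F(0,1)=1$, and $F(0,g)<1$ for $g\ne1$. Indeed, for $0<|r|\le1$,
\[
(1+\rho r^2)^{p/2}<1+\tbinom p2r^2\le\tfrac12\big((1+r)^p+(1-r)^p\big).
\]
The derivative of $F$ in $u$ is continuous and equals $-a$ at $(0,1)$. By compactness, $\Lambda=\max_gF(u,g)<1$ for some small $u>0$. As $\T^{1/2}$ has a nonnegative kernel, the same bound holds for signed $g$. Use this weighted bound in the coordinates of $I$, and ordinary hypercontractivity in the others. Since $\one_A\le\one_A\prod_{i\in I}e^{u(x_i-a)}$, we obtain \eqref{eq:improved}.

\subsubsection*{Step (ii): choice of $B$}
Fix $\zeta>0$ with $2\zeta\log(1/\delta)<2/p-1$, and then $\xi>0$ with $\xi<2\zeta\log(1/\Lambda)$. There is a fixed nonconstant LTF $g$, on $m$ coordinates say, with $\langle g,\T g\rangle\ge\BE[g]^{2/p+\xi}$. This follows from the central limit theorem, because $\rho$-correlated standard Gaussians satisfy $\log\BP(N\ge z)\sim-z^2/2$ and $\log\BP(N,N'\ge z)\sim-z^2/p$ as $z\to\infty$.

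Take $k=\lfloor n^{1/4}\rfloor$ disjoint blocks of $m$ coordinates. Let $A_0$ consist of the profiles in $X_t$ with $g=1$ on every block. Put $L=k\log(1/\BE[g])$ and $J=\lceil\zeta L\rceil$. Choose $B$ to maximize $\Stab$ among subsets of $X_t$ of size $|A_0|$ and, subject to that, to minimize $\sum_{x\in B}\sum_iix_i$.

Given the values of $x$ and $y$ on the blocks, the events $x\in X_t$ and $x,y\in X_t$ have probabilities of order $n^{-1/2}$ and $n^{-1}$, by \eqref{eq:LLT}. Hence
\begin{equation}\label{eq:size}
\BP(B)=e^{-L+O(\log n)},\qquad\Stab(B)\ge\Stab(A_0)\ge e^{-(2/p+\xi)L-O(\log n)}.
\end{equation}
In particular $2n\le|B|<|X_t|$. By Lemma~\ref{lem:sort} and the choice of $B$, exchanging a $+1$ with an earlier $-1$ never takes a profile out of $B$. So $B$ contains every profile in $X_t$ whose prefix sums are all at least those of some member of $B$.

\subsubsection*{Step (iii): two consequences of optimality}
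Let $\tau=\Stab(B)/\BP(B)$, which is the average of $\T\one_B$ over $B$. By hypercontractivity,
\begin{equation}\label{eq:tau}
\tau\le e^{-(2/p-1)L+O(\log n)}.
\end{equation}
At least half of $B$ has $\T\one_B\le2\tau$, which proves property (i). Moreover,
\begin{equation}\label{eq:foc}
y\in X_t\text{ and }\T\one_B(y)>\tau\quad\Longrightarrow\quad y\in B.
\end{equation}
Otherwise we could exchange $y$ for a member of $B$ with $\T\one_B\le\tau$. This would increase $\Stab$, because $\T$ is positive semidefinite.

Second, some $x^0\in B$ satisfies
\begin{equation}\label{eq:x0}
\sum_{i\le j}x^0_i<aj\quad\text{and}\quad\sum_{i>n-j}x^0_i>-aj\qquad\text{for all }J\le j\le\lceil n/2\rceil .
\end{equation}
If not, $B$ splits into at most $n+1$ sets, to each of which \eqref{eq:improved} applies with $|I|\ge J$. The triangle inequality then gives $\Stab(B)^{1/2}\le(n+1)\Lambda^J\BP(B)^{1/p}$. This contradicts \eqref{eq:size}, by the choice of $\xi$.

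\subsubsection*{Step (iv): the deep profiles}
Call $x$ \emph{$\alpha$-aligned} if $\sum_{i\le j}x_i\ge\alpha j$ and $\sum_{i>n-j}x_i\le-\alpha j$ for all $J\le j\le\lceil n/2\rceil$. By Hoeffding's inequality, a noisy copy of such a profile fails to be $(\rho\alpha/2)$-aligned with probability at most $(n+1)e^{-\rho^2\alpha^2J/8}$. For fixed $\alpha>0$ and large $n$, this is below $n^{-2}$.

Let $y\in X_t$ be $(\rho/4)$-aligned, and let $z$ be a noisy copy of $y$. With probability at least $\delta^{2J}$, the first $J$ coordinates of $z$ are $+1$ and the last $J$ are $-1$. Condition on this event, which only helps alignment. Then $z$ is $a$-aligned with probability at least $1-n^{-2}$, and $z\in X_t$ with probability $\gtrsim n^{-1/2}$ by \eqref{eq:LLT}. When both occur, every prefix sum of $z$ is at least that of $x^0$. This follows from \eqref{eq:x0} and the conditioning, using $\nu(z)=\nu(x^0)$ for the long prefixes. Hence $z\in B$.

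We conclude that $\T\one_B(y)\gtrsim\delta^{2J}n^{-1/2}$. This exceeds $\tau$, by \eqref{eq:tau} and the choice of $\zeta$. By \eqref{eq:foc}, $B$ contains every $(\rho/4)$-aligned profile of $X_t$.

Consequently, every $(1/2)$-aligned $x\in X_{t+2}$ satisfies $\BP(y\in X_t\setminus B\mid x)\le n^{-2}$. These profiles include all members of $X_{t+2}$ that begin with $\lceil2n/5\rceil$ pluses and end with as many minuses, and there are exponentially many of those. This proves property (ii).\qed

\end{document}
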